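\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ud}{\overline{\mathrm d}}
\newcommand{\ld}{\underline{\mathrm d}}
\newcommand{\bd}{\mathrm d^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{Asymmetric infinite sumsets for arbitrary pairs of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kousek proved that every set of positive upper Banach density in $\N$ contains a shift of $\{mb_1+\ell b_2: b_1,b_2\in B,\ b_1<b_2\}$ for some infinite $B$. We replace the two dilations by arbitrary maps $u,v$ with values in a countable amenable group, and give a necessary and sufficient condition for the conclusion to hold. For homomorphisms we obtain an explicit criterion, which in an abelian group says that the images of $v$ and $u+v$ have finite index. In the integers, the conclusion holds for any two increasing sequences with bounded gaps, and for sets of positive upper density the bound on the gaps of $u$ can be relaxed to $u(n)=O(n)$. Both growth conditions on $u$ are optimal.
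\end{abstract}

\maketitle

\section{Introduction}

Kra, Moreira, Richter and Robertson \cite{KMRR} settled a conjecture of Erd\H{o}s by showing that every set of positive upper Banach density contains a shift of $\{b_1+b_2:b_1,b_2\in B,\ b_1\neq b_2\}$ with $B$ infinite. In \cite{survey} they conjectured an asymmetric version, which was proved by Kousek.

\begin{theorem}[{\cite[Theorem 1.2]{Kousek}}]\label{kousek}
Let $\ell,m\in\N$. If $A\subset\N$ has positive upper Banach density, then $A$ contains a shift of $\{mb_1+\ell b_2: b_1,b_2\in B,\ b_1<b_2\}$ for some infinite $B\subset\N$.
\end{theorem}

Linear patterns with more summands have since been treated in \cite{finite,Hernandez}. The symmetric theorem was extended by Charamaras and Mountakis \cite{CM} to a class of amenable groups that includes the abelian groups $G$ with $[G:2G]<\infty$, and Ackelsberg \cite{Ack} showed that this index condition is needed. Further results in abelian groups appear in \cite{AJS,LS,MP}. On the negative side, Ackelsberg \cite{Ack} proved that the analogue of Theorem \ref{kousek} for $P(b_1)+b_2$ fails for every integer polynomial $P$ of degree at least two (see also \cite{LS}), although $b_1^2+b_2$ does occur in dense sets of rationals \cite{AckQ}.

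We ask which pairs of maps can take the place of $b\mapsto mb$ and $b\mapsto\ell b$. Our first result is that no arithmetic structure is required of them.

\begin{theorem}\label{monotone}
Let $u\colon\N\to\Z$ be non-decreasing, let $v\colon\N\to\N$ be strictly increasing with bounded gaps, and let $A\subset\N$. Assume one of the following.
\begin{enumerate}
\item The set $A$ has positive upper Banach density and $u$ has bounded gaps.
\item The set $A$ has positive upper density and $u(n)=O(n)$.
\end{enumerate}
Then there are an infinite set $B\subset\N$ and $t\in\Z$ with
$$\{u(b_1)+v(b_2): b_1,b_2\in B,\ b_1<b_2\}+t\subset A.$$
\end{theorem}

\begin{remark}
Part (1) contains Theorem \ref{kousek}, and allows $u$ and $v$ to enumerate any two syndetic sets. In part (2), $u$ may enumerate any set of positive lower density, such as the squarefree numbers. Both parts become false if the bound on $u$ is weakened by a factor tending to infinity, however slowly (Proposition \ref{sharp}).
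\end{remark}

Our other results are stated for groups. Throughout, $G$ is a countably infinite amenable group. A \emph{F\o lner sequence} $\Phi$ consists of non-empty finite sets with $|g\Phi_N\triangle\Phi_N|/|\Phi_N|\to0$ for every $g\in G$. We write $\ud_\Phi(A)$ and $\ld_\Phi(A)$ for the upper and lower limits of $|A\cap\Phi_N|/|\Phi_N|$, and $\bd(A)=\sup_\Phi\ud_\Phi(A)$ for the upper Banach density.

\begin{definition}
Let $S$ be a countable set and $u,v\colon S\to G$. A \emph{$(u,v)$-pattern} is a set $\{u(b_i)v(b_j):i<j\}$, where $(b_j)_{j\in\N}$ is a sequence in $S$ and the elements $v(b_j)$ are pairwise distinct. The pair $(u,v)$ is \emph{density regular} if every $A\subset G$ with $\bd(A)>0$ contains a left translate of a $(u,v)$-pattern.
\end{definition}

The next theorem gives the exact range of Theorem \ref{kousek} in abelian groups.

\begin{theorem}\label{abelian}
Suppose that $G$ is abelian, and let $\phi,\psi\colon H\to G$ be homomorphisms from a countable group. Then $(\phi,\psi)$ is density regular if and only if $\psi(H)$ and $(\phi+\psi)(H)$ have finite index in $G$.
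\end{theorem}

There is no condition on the index of $\phi(H)$, and when $H=G$ the two maps need not commute. Thus the patterns $xb_1+b_2$ in $\mathbb F_2[x]$, $b_1'+b_2$ in $\Z[x]$ (where $b'$ is the derivative) and $b_2/b_1^2$ in $(\mathbb Q_{>0},\times)$ are density regular, although the symmetric theorem fails in all three groups.

For general $G$ the second index condition is replaced by a condition on compact groups. A \emph{compactification} of $G$ is a homomorphism $\jmath\colon G\to L$ with dense image in a compact metrizable group. We write $m_L$ for the Haar measure of $L$. Given $\phi,\psi\colon H\to G$, let $\Gamma_L\leq L\times L$ be the closure of $\{(\jmath\phi(h),\jmath\psi(h)):h\in H\}$, and let $\lambda_L$ be the image of the Haar measure of $\Gamma_L$ under $(k,k')\mapsto kk'$.

\begin{theorem}\label{amenable}
Let $\phi,\psi\colon H\to G$ be homomorphisms from a countable group. Then $(\phi,\psi)$ is density regular if and only if $[G:\psi(H)]<\infty$ and there is no compactification $L$ of $G$ for which $\lambda_L$ is singular with respect to $m_L$.
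\end{theorem}

One might hope that, for any pair of maps, only the size of $v(S)$ and the distribution of $u(b)v(b)$ in compact groups matter. We disprove this in Proposition \ref{digits}, already in the integers. Our last theorem is a criterion that holds with no assumption on the maps.

\begin{theorem}\label{general}
For any countable set $S$ and any maps $u,v\colon S\to G$, the following are equivalent.
\begin{enumerate}[(i)]
\item The pair $(u,v)$ is density regular.
\item For every F\o lner sequence $\Phi$ there is $\eps>0$ such that every $D\subset G$ with $\ld_\Phi(D)>1-\eps$ contains a $(u,v)$-pattern together with all the corresponding elements $v(b_j)$.
\item For every F\o lner sequence $\Phi$ there is $\eps>0$ such that, whenever $\ld_\Phi(D)>1-\eps$ and $v^{-1}(D)$ is finitely coloured, some colour class $C$ has an element $b$ for which $u(b)v(C)\cap D$ is infinite.
\end{enumerate}
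For $G=\Z$, the equivalence also holds when the dense sets in (i) and the F\o lner sequences in (ii) and (iii) are required to lie in $\N$.
\end{theorem}

The main implication is (iii)$\Rightarrow$(i). If we join $b$ to $b'$ when $u(b)v(b')$ lies in a given set, then (i) asks for an infinite clique, whereas (iii) asks only for a monochromatic star, and only in sets of almost full density.

Our proofs use ergodic theory. In Section \ref{dynamics} we reduce the search for patterns to the existence of what we call a rich set, and we prove Theorem \ref{general} by showing that the absence of rich sets produces a finite colouring. In Section \ref{tools} we construct rich sets from actions of compact groups. The positive results are deduced in Section \ref{proofs}, and the counterexamples are in Section \ref{examples}.

Several ideas come from earlier work. Choosing the elements one at a time while preserving a set of positive measure is the method of \cite{finite}, also used in \cite{Hernandez}. The splitting into compact and weakly mixing parts is used as in \cite{KMRR,short,CM}, and Lemma \ref{density} is a relative of the Lebesgue density arguments in \cite{KMRR,Kousek}. The implication (i)$\Rightarrow$(ii) adapts a construction of Straus, in the form given by Ackelsberg \cite{Ack}. Condition (iii) is in the spirit of the results of Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS} on monochromatic sums.

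\section{Reduction to dynamics}\label{dynamics}

\subsection{Rich sets}

A \emph{system} $(X,\mu,T)$ is an action $(T_g)_{g\in G}$ by homeomorphisms of a totally disconnected compact metric space, together with an invariant Borel probability measure. We write $\E_{g\in F}$ for the average over a finite set $F$. A point $a$ is \emph{generic} for $\mu$ along $\Phi$ if $\E_{g\in\Phi_N}\delta_{T_ga}\to\mu$ in the weak* topology. The following lemma is standard.

\begin{lemma}\label{generic}
Let a countable amenable group act by homeomorphisms on a compact metric space, and let $\mu$ be an ergodic measure carried by the orbit closure of $a$. Then $a$ is generic for $\mu$ along some F\o lner sequence.
\end{lemma}

\begin{proof}
By the mean ergodic theorem, any F\o lner sequence has a subsequence $\Psi$ along which almost every point is generic. Take such a point $x$ in the orbit closure of $a$. If $T_{h_N}a\to x$ fast enough, then $a$ is generic along $(\Psi_Nh_N)$.
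\end{proof}

Given $A\subset G$ with $\bd(A)>0$, let $G$ act on $\{0,1\}^G$ by $(T_gx)(h)=x(hg)$. Let $X$ be the orbit closure of $a=1_A$, and let $E=\{x\in X:x(1_G)=1\}$, so that $A=\{g:T_ga\in E\}$. Some limit of F\o lner averages of the measures $\delta_{T_ga}$ gives $E$ positive mass, and hence so does one of its ergodic components $\mu$. We call $(X,\mu,T,a,E)$ a \emph{model} of $A$.

For the next definition, fix maps $u,v\colon S\to G$, a system $(X,\mu,T)$ and a point $a\in X$.

\begin{definition}
Let $E\subset X$ be clopen. A Borel set $R$ of positive measure is \emph{rich for $E$} if, for every clopen $U$ with $\mu(U\cap R)>0$, the set
$$\bigl\{v(b): b\in S,\ T_{v(b)}a\in U,\ \mu(U\cap R\cap T_{u(b)}^{-1}E)>0\bigr\}$$
is infinite.
\end{definition}

\begin{proposition}\label{greedy}
If some set is rich for $E$, then $\{g:T_ga\in E\}$ contains a $(u,v)$-pattern.
\end{proposition}

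\begin{proof}
Let $R$ be rich and put $U_0=X$. Given a clopen set $U_{j-1}$ with $\mu(U_{j-1}\cap R)>0$, choose $b_j$ so that $v(b_j)$ has not been used before, $T_{v(b_j)}a\in U_{j-1}$, and $U_j=U_{j-1}\cap T_{u(b_j)}^{-1}E$ meets $R$ in positive measure. For $i<j$ we have $U_{j-1}\subset T_{u(b_i)}^{-1}E$, so $T_{u(b_i)v(b_j)}a\in E$.
\end{proof}

\subsection{The general criterion}

\begin{lemma}[{\cite[Lemma 3.1]{Ack}}]\label{union}
For any $Z_1,Z_2,\ldots\subset G$ there is $Z\subset G$ such that every $Z_n\setminus Z$ is finite and $\ud_\Phi(Z)\le\sum_n\ud_\Phi(Z_n)$.
\end{lemma}

\begin{proof}
Choose $N_1<N_2<\cdots$ so that $Z_1\cup\dots\cup Z_n$ occupies a proportion at most $\sum_i\ud_\Phi(Z_i)+1/n$ of $\Phi_N$ whenever $N\ge N_n$. Take $Z=\bigcup_n\bigl(Z_n\setminus\bigcup_{N\le N_n}\Phi_N\bigr)$.
\end{proof}

\begin{proposition}\label{straus}
Suppose that $\Phi$ admits no $\eps$ as in Theorem \ref{general}(ii). Then for every $\eta>0$ there is $A\subset G$ with $\ld_\Phi(A)>1-\eta$ that contains no left translate of a $(u,v)$-pattern.
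\end{proposition}

\begin{proof}
Write $G=\{g_1,g_2,\ldots\}$. For each $r$ choose a set $D_r$ violating (ii) whose complement $Z_r$ has $\ud_\Phi(Z_r)<4^{-r}\eta$. By Lemma \ref{union} there is $A$ with $\ld_\Phi(A)>1-\eta$ such that $A\cap g_sZ_r$ is finite whenever $s\le r$.

Suppose that $tu(b_i)v(b_j)\in A$ for all $i<j$, with the $v(b_j)$ distinct. Take $r$ so that both $t$ and $tu(b_1)$ belong to $\{g_1,\dots,g_r\}$. Then $v(b_j)\in D_r$ for all large $j$. Also, for each $i$, we have $u(b_i)v(b_j)\in D_r$ for all large $j$. A sufficiently sparse subsequence of $(b_j)$ contradicts the choice of $D_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Proposition \ref{straus} gives (i)$\Rightarrow$(ii), and the pigeonhole principle gives (ii)$\Rightarrow$(iii).

Suppose now that $\bd(A)>0$ and that $A$ contains no translate of a pattern. Take a model of $A$, and a F\o lner sequence $\Phi$ along which $a$ is generic for $\mu$. We show that (iii) fails for this $\Phi$ and any given $\eps>0$.

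By ergodicity there is a finite set $F\subset G$ such that $E'=\bigcup_{t\in F}T_t^{-1}E$ has measure greater than $1-\eps/4$. By Ramsey's theorem, the set $\{g:T_ga\in E'\}=F^{-1}A$ contains no pattern. By Proposition \ref{greedy}, no set is rich for $E'$. Hence every set of positive measure has a subset $R$ of positive measure for which there are a clopen set $U\supset R$ and a finite set $V\subset G$ with
\begin{equation}\label{poor}
\mu(R\cap T_{u(b)}^{-1}E')=0\qquad\text{whenever }T_{v(b)}a\in U\text{ and }v(b)\notin V.
\end{equation}
A maximal disjoint family of such sets $R$ is countable and covers almost all of $X$. Select finitely many members $R_1,\dots,R_r$ of total measure greater than $1-\eps/4$. Let $U_1,\dots,U_r$ be the corresponding clopen sets, and let $V$ be the union of the corresponding finite sets. Choose disjoint clopen sets $U_i'\subset U_i$ with $\sum_i\mu(U_i'\triangle R_i)<\eps/4$.

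Consider the countably many clopen sets
$$W_{i,b}=U_i'\cap T_{u(b)}^{-1}E',\qquad\text{where }T_{v(b)}a\in U_i\text{ and }v(b)\notin V.$$
By \eqref{poor}, their union has measure at most $\sum_i\mu(U_i'\setminus R_i)<\eps/4$. Enumerate them, remove from each the earlier ones, and apply Lemma \ref{union} to the sets of times at which $a$ visits the resulting disjoint clopen sets. Since $a$ is generic, we obtain $Z\subset G$ with $\ud_\Phi(Z)<\eps/4$ such that each set $\{g:T_ga\in W_{i,b}\}\setminus Z$ is finite. Put
$$D=\Bigl\{g: T_ga\in E'\cap\bigcup_iU_i'\Bigr\}\setminus(Z\cup V).$$
Then $\ld_\Phi(D)>1-\eps$. Give $b\in v^{-1}(D)$ the colour $i$ if $T_{v(b)}a\in U_i'$. If $b$ and $b'$ both have colour $i$ and $u(b)v(b')\in D$, then $T_{v(b')}a\in W_{i,b}$ and $v(b')\notin Z$. For fixed $b$ this leaves finitely many values of $v(b')$, so (iii) fails.

It remains to treat subsets of $\N\subset\Z$. In Proposition \ref{straus} we can replace $A$ by $A\cap\N$. In the argument above, $T^na$ tends to the zero sequence as $n\to-\infty$. This fixed point has measure zero, because $\mu$ is ergodic and $\mu(E)>0$. So $|\Phi_N\setminus\N|=o(|\Phi_N|)$, and we can replace $\Phi_N$ by $\Phi_N\cap\N$.
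\end{proof}

\section{Rich sets from compact groups}\label{tools}

\subsection{The compact factor}

We use the Jacobs--de Leeuw--Glicksberg decomposition \cite[Chapter 2]{KL} together with Mackey's point realization \cite{Mackey}, in the following form. Ergodicity is not assumed.

\begin{theorem}\label{compact}
Let $(T_h)_{h\in H}$ be a measure preserving action of a countable amenable group on a standard probability space $(X,\mu)$. There are a compactification $\iota\colon H\to K$, a continuous action of $K$ on a compact metric space $Y$, and a Borel map $\pi\colon X\to Y$ with the following properties. The measure $\nu=\pi\mu$ is $K$-invariant, and $\pi(T_hx)=\iota(h)\pi(x)$ almost everywhere. If $f,\gamma\in L^2(\mu)$ and $\E(f\mid Y)=0$, then for every F\o lner sequence $\Psi$ in $H$,
$$\E_{h\in\Psi_N}\Bigl|\int\gamma(x)f(T_hx)\,d\mu(x)\Bigr|\to0 .$$
\end{theorem}

We call $(K,\iota,Y,\nu,\pi)$ the \emph{compact factor} of the action. We regard $\E(f\mid Y)$ as a function on $Y$.

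In the next lemma the joint distribution of $y$ and $z$ is otherwise arbitrary. In particular, $z$ may be a function of $y$.

\begin{lemma}\label{density}
Let a compact metrizable group $K$ act continuously on a compact metric space $Y$, preserving a probability measure $\nu$. Let $F,F'\subset Y$ be Borel sets and let $\tau$ be a finite measure on $Y\times K$. Suppose that the images of $\tau$ under $(y,z)\mapsto y$ and $(y,z)\mapsto zy$ are absolutely continuous with respect to $\nu$, and are carried by $F'$ and $F$ respectively. Then $\nu(F'\cap z^{-1}F)>0$ for $\tau$-almost every $(y,z)$.
\end{lemma}

\begin{proof}
Let $V_n$ be balls shrinking to the identity, for a bi-invariant metric on $K$. The average of $1_F(ky)$ over $k\in V_n$ converges to $1_F(y)$ in $L^1(\nu)$, and likewise for $F'$. After passing to a subsequence, both convergences hold $\nu$-almost everywhere. So for $\tau$-almost every $(y,z)$ there is $n$ such that $ky\in F'$ for more than half of $k\in V_n$, and $kzy\in F$ for more than half of $k\in V_n$. Conjugation by $z$ preserves $V_n$ and $m_K$, so also $zky\in F$ for more than half of $k\in V_n$. Therefore
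$$p(y,z):=m_K\{k: ky\in F',\ zky\in F\}>0\qquad\tau\text{-almost everywhere.}$$
For every $y$ the function $p(y,\cdot)$ is continuous, by continuity of translation in $L^1(m_K)$. Moreover $\int p(y,z)\,d\nu(y)=\nu(F'\cap z^{-1}F)$. Let $Z$ be the closed set of $z$ for which this integral vanishes. Using a countable dense subset of $Z$, we see that $p(y,\cdot)$ vanishes on all of $Z$ for $\nu$-almost every $y$. Hence $\tau(Y\times Z)=0$.
\end{proof}

\subsection{Constructing rich sets}

We will use repeatedly that a measure is not singular with respect to $\nu$ exactly when it gives positive mass to every $\nu$-conull Borel set.

\begin{proposition}\label{rich}
Let $(X,\mu,T)$ be an ergodic system, $a\in X$, and $E$ a clopen set with $\mu(E)>0$. Let $K,Y,\nu$ be as in Lemma \ref{density}, and let $\pi\colon X\to Y$ be a Borel map with $\pi\mu=\nu$. Suppose that a map $\zeta\colon S\to K$ and non-empty finite sets $S_N\subset S$ satisfy the following conditions.
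\begin{enumerate}[(a)]
\item For each $g\in G$, the proportion of $b\in S_N$ with $v(b)=g$ tends to $0$. The measures $\E_{b\in S_N}\delta_{(T_{v(b)}a,\zeta(b))}$ converge to a measure $\rho$ whose first marginal is absolutely continuous with respect to $\mu$.
\item For all bounded Borel functions $f,\gamma$ on $X$,
$$\E_{b\in S_N}\Bigl|\int\gamma(x)\Bigl(f(T_{u(b)}x)-\E(f\mid Y)\bigl(\zeta(b)\pi(x)\bigr)\Bigr)d\mu(x)\Bigr|\to0.$$
\item The image $\lambda$ of $\rho$ under $(x,z)\mapsto z\pi(x)$ is not singular with respect to $\nu$.
\end{enumerate}
Then $\{g:T_ga\in E\}$ contains a left translate of a $(u,v)$-pattern.
\end{proposition}

\begin{proof}
For $t\in G$ put $E_t=T_t^{-1}E$ and $f_t=\E(1_{E_t}\mid Y)$. The sets $E_t$ cover almost all of $X$, so the sets $\{f_t>0\}$ cover almost all of $Y$. Let $Y_0$ be a $\nu$-conull Borel set on which $\lambda$ is absolutely continuous. By (c) there is $t$ such that $F=Y_0\cap\{f_t>0\}$ has $\lambda(F)>0$.

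Let $\rho'$ be the restriction of $\rho$ to $\{(x,z):z\pi(x)\in F\}$. Let $R\subset X$ be the set where the first marginal of $\rho'$ has positive density with respect to $\mu$. By Proposition \ref{greedy}, it suffices to show that $R$ is rich for $E_t$.

Let $U$ be clopen with $\mu(U\cap R)>0$, and put $\gamma=\E(1_{U\cap R}\mid Y)$. The function
$$\Xi(z)=\int\gamma(y)f_t(zy)\,d\nu(y)$$
is continuous and non-negative on $K$. By (b) and then (a),
\begin{equation}\label{limit}
\lim_{N\to\infty}\E_{b\in S_N}1_U(T_{v(b)}a)\,\mu\bigl(U\cap R\cap T_{u(b)}^{-1}E_t\bigr)=\int1_U(x)\,\Xi(z)\,d\rho(x,z).
\end{equation}
The restriction of $\rho'$ to $U\times K$ is non-zero. Its image $\tau$ under $(x,z)\mapsto(\pi(x),z)$ satisfies the hypotheses of Lemma \ref{density} with $F'=\{\gamma>0\}$. Hence $\Xi(z)>0$ for $\tau$-almost every $(y,z)$, and the limit in \eqref{limit} is positive. So for large $N$ a proportion of the terms that is bounded away from zero are positive. By (a), these terms involve infinitely many values $v(b)$.
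\end{proof}

Let $(K,\iota,Y,\nu,\pi)$ be the compact factor of an ergodic system, and suppose that $\mu$ is carried by the orbit closure of $a$. Let $G$ act on $X\times K$ by $(x,w)\mapsto(T_gx,\iota(g)w)$. By Lemma \ref{generic} and the ergodic decomposition, the orbit closure of $(a,1_K)$ carries an ergodic measure $\tilde\mu$ with first marginal $\mu$. We call it an \emph{ergodic lift} of $\mu$.

\begin{corollary}\label{three}
In this setting, let $E$ be clopen with $\mu(E)>0$, and let $(a,1_K)$ be generic for $\tilde\mu$ along $\Phi$. Suppose that there are finite sets $S_N\subset S$, F\o lner sequences $\Phi',\Phi''$ and a constant $C$ with the following property. The maps $v$, $u$ and $b\mapsto u(b)v(b)$ send $S_N$ at most $C$-to-one into $\Phi_N$, $\Phi_N'$ and $\Phi_N''$ respectively, and each of these three sets has at most $C|S_N|$ elements. Then $\{g:T_ga\in E\}$ contains a left translate of a $(u,v)$-pattern.
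\end{corollary}

\begin{proof}
Take $\zeta=\iota\circ u$. Along a subsequence, the distribution of $(T_{v(b)}a,\iota v(b),\iota u(b))$ for $b\in S_N$ converges to that of a random triple $(x,w,z)$. The law of $(x,w)$ is at most $C^2\tilde\mu$, which gives (a) of Proposition \ref{rich}. Condition (b) follows from Theorem \ref{compact} applied along $\Phi'$.

The function $w^{-1}\pi(x)$ is invariant, so it equals a constant $y_0$ almost everywhere with respect to $\tilde\mu$. Consequently $\nu$ is the image of $m_K$ under $k\mapsto ky_0$, and $z\pi(x)=zwy_0$ almost surely. Since $\iota(\Phi_N'')$ equidistributes in $K$, the law of $zw$ is at most $C^2m_K$. Thus $\lambda\le C^2\nu$, which gives (c).
\end{proof}

\section{Proofs of the positive results}\label{proofs}

\subsection{Monotone sequences}

\begin{proof}[Proof of Theorem \ref{monotone}]
Define $\tilde u\colon\Z\to\Z$ by $\tilde u(y)=u(n)$ if $v(n)\le y<v(n+1)$, and $\tilde u(y)=u(1)$ if $y<v(1)$. This function is non-decreasing and inherits the growth condition on $u$. Suppose that $\tilde u(y_i)+y_j+t\in A$ for all $i<j$, with the $y_j$ distinct. Then $y_j\to\infty$. Along a subsequence, $v(n_j)\le y_j<v(n_j+1)$ with $(n_j)$ strictly increasing and $y_j-v(n_j)$ constant, and $B=\{n_j:j\in\N\}$ is as required. So we may assume that $S=\Z$ and $v=\id$.

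Let $X$ be the orbit closure, under the shift $T$, of the point
$$a=\bigl(1_A(n),\,u(n+1)-u(n)\bigr)_{n\in\Z}\in\bigl(\{0,1\}\times\{0,1,\ldots,\infty\}\bigr)^\Z.$$
Write the zeroth coordinate of $x\in X$ as $(1_E(x),\delta(x))$. Under either hypothesis there are intervals, with lengths tending to infinity, along which $A$ has positive density and the averages of $\delta(T^na)$ are bounded. By lower semicontinuity, $\delta$ is integrable for any limit of the corresponding empirical measures. Passing to an ergodic component, we obtain an ergodic measure $\mu$ with $\mu(E)>0$ and $\int\delta\,d\mu<\infty$.

Let $\tilde\mu$ be an ergodic lift. By the pointwise ergodic theorem there is a point $(x,w)$ in the orbit closure of $(a,1_K)$ that is generic for $\tilde\mu$ along the intervals $[0,N)$ and satisfies $\E_{0\le n<N}\delta(T^nx)\to\int\delta\,d\mu$. If this integral is zero, we may also require that $\delta(T^nx)=0$ for all $n$. Finite values of $\delta$ are isolated, so we can choose $M_N\in\Z$ such that the orbit of $(a,1_K)$, from time $M_N$ on, stays within $1/N$ of the orbit of $(x,w)$ for $N$ steps and has the same values of $\delta$. Then $(a,1_K)$ is generic for $\tilde\mu$ along $\Phi_N=[M_N,M_N+N)$, and $u(M_N+N)-u(M_N)=O(N)$.

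Suppose first that $\int\delta\,d\mu>0$. The set $S_N=\{n\in\Phi_N:u(n+1)>u(n)\}$ has $(\mu\{\delta\ge1\}+o(1))N$ elements. The three maps $\id$, $u$ and $u+\id$ are injective on $S_N$, and each sends it into an interval of length comparable to $N$. So Corollary \ref{three} applies.

Suppose next that $\int\delta\,d\mu=0$. Then $u$ takes a constant value $c_N$ on $\Phi_N$. The set $R=\limsup_NT^{-c_N}E$ has measure at least $\mu(E)$, and we claim that it is rich for $E$. If $U$ is clopen and $\mu(U\cap R)>0$, then $\mu(U\cap R\cap T^{-c_N}E)>0$ for infinitely many $N$. Moreover, the number of $n\in\Phi_N$ with $T^na\in U$ tends to infinity. This proves the claim, and Proposition \ref{greedy} finishes the proof.
\end{proof}

\subsection{Homomorphisms}

Replacing $H$ by its image under $(\phi,\psi)$ in $G\times G$ changes neither the patterns nor the measures $\lambda_L$. From now on we therefore assume that $H$ is amenable. We write $G_0=\psi(H)$ and $H_0=\ker\psi$.

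\begin{proof}[Proof of sufficiency in Theorem \ref{amenable}]
Let $(X,\mu,T,a,E)$ be a model of a set with positive upper Banach density. We verify the hypotheses of Proposition \ref{rich} with $S=H$.

\emph{The averaging sets.} Finitely many translates of the $G_0$-orbit closure of $a$ cover $X$, so this closure has positive measure. Every $G_0$-invariant set of positive measure has measure at least $1/[G:G_0]$. Hence the closure carries a $G_0$-ergodic measure $\mu_0\ll\mu$. By Lemma \ref{generic}, there is a F\o lner sequence $(S_N)$ in $H$ along which $a$ is generic for $\mu_0$ under the action $h\mapsto T_{\psi(h)}$. Since $G_0$ is infinite, each fibre of $\psi$ has density zero along $(S_N)$.

\emph{The compact group.} Let $(K_0,\iota,Y,\nu,\pi)$ be the compact factor of the action $h\mapsto T_{\phi(h)}$ on $(X,\mu)$. Let $M$ be the closure of $\iota(H_0)$, a normal subgroup of $K_0$, and let $Q=K_0/M$. The formula $q(\psi(h))=\iota(h)M$ defines a compactification $q\colon G_0\to Q$.

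We induce $q$ to $G$. Choose coset representatives $\sigma\colon G/G_0\to G$ with $\sigma(G_0)=1_G$, and let $g\in G$ act on $(G/G_0)\times Q$ by
$$(c,y)\mapsto\bigl(gc,\ q(\sigma(gc)^{-1}g\sigma(c))\,y\bigr).$$
This maps $G$ into the compact group $Q^{G/G_0}\rtimes\operatorname{Sym}(G/G_0)$. Let $\jmath\colon G\to L$ be the resulting compactification. The stabilizer $L_0\le L$ of the coset $G_0$ is open and satisfies $\jmath^{-1}(L_0)=G_0$. Its action on the fibre over that coset gives a continuous surjective homomorphism $\bar q\colon L_0\to Q$ with $\bar q\circ\jmath=q$ on $G_0$.

Let $K\le K_0\times L\times L$ be the closure of the image of $\zeta=(\iota,\jmath\phi,\jmath\psi)$. Denote its three coordinate maps by $\kappa$, $\bar\phi$ and $\bar\psi$. By continuity,
\begin{equation}\label{quotient}
\kappa(z)M=\bar q(\bar\psi(z))\qquad\text{for all }z\in K.
\end{equation}
The group $K$ acts on $Y$ through $\kappa$. Condition (b) holds by Theorem \ref{compact}, and (a) holds after passing to a subsequence. The limit measure $\rho$ is invariant under $(x,z)\mapsto(T_{\psi(h)}x,\zeta(h)z)$ for all $h\in H$, and its second marginal is $m_K$.

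\emph{Condition (c).} Let $\tau$ be the image of $\rho$ under $(x,z)\mapsto(\pi(x),z)$. Let $\Delta\le K\times K$ be the closure of
$$\{(\zeta(h),\zeta(h')): h,h'\in H,\ \psi(h)=\phi(h')\}.$$
Since $\pi(T_{\phi(h')}x)=\zeta(h')\pi(x)$ almost everywhere, $\tau$ is invariant under $(y,z)\mapsto(k'y,kz)$ for every $(k,k')\in\Delta$. Let $\beta_z$ be the law of $\kappa(kzk')\in K_0$, where $(k,k')$ is Haar distributed in $\Delta$. Then for every Borel set $W\subset Y$,
\begin{equation}\label{mixture}
\lambda(W)=\int\beta_z\{k\in K_0:ky\in W\}\,d\tau(y,z).
\end{equation}

We show that $\beta_z$ is not singular for a set of $z$ of positive measure. The group $\Delta$ contains $\zeta(H_0)\times\{1\}$, so $\beta_z$ is invariant under translation by $M$. It is therefore enough to consider the image of $\beta_z$ in $Q$. On $\Delta$ we have $\bar\psi(k)=\bar\phi(k')$, and the second projection of $\Delta$ is the open subgroup $K_1=\bar\phi^{-1}(L_0)$. By \eqref{quotient}, the image of $\beta_z$ in $Q$ is the law of
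$$\bar q\bigl(\bar\phi(k')\bar\psi(z)\bar\psi(k')\bigr)=\bar q\bigl(\bar\phi(z)^{-1}\,\bar\phi(zk')\,\bar\psi(zk')\bigr),$$
where $k'$ is Haar distributed in $K_1$. Now $\lambda_L$ is the average, over the finitely many cosets $zK_1$, of the laws of $\bar\phi(zk')\bar\psi(zk')$. By hypothesis, one of these laws is not singular with respect to $m_L$. Translating it by $\bar\phi(z)^{-1}$ and applying $\bar q$, we obtain a measure that is not singular with respect to $m_Q$. Thus $\beta_z$ is not singular with respect to $m_{K_0}$ for any $z$ in that coset, and the coset has positive $m_K$-measure.

Finally, let $W$ be $\nu$-conull. By Fubini's theorem, $\{k\in K_0:ky\in W\}$ is conull for $\nu$-almost every $y$, and hence for $\tau$-almost every $(y,z)$. So \eqref{mixture} gives $\lambda(W)>0$, which proves (c).
\end{proof}

\section{Necessity and sharpness}\label{examples}

By Proposition \ref{straus}, to construct a counterexample it is enough to violate condition (ii) of Theorem \ref{general}.

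\begin{proof}[Proof of necessity in Theorem \ref{amenable}]
Let $\Phi$ be any F\o lner sequence in $G$. If $G_0$ has infinite index, then it has infinitely many disjoint left translates, so $\ud_\Phi(G_0)=0$. In this case $D=G\setminus G_0$ violates (ii).

Suppose that $G_0$ has finite index and that $\lambda_L$ is singular for some $\jmath\colon G\to L$. Let $M$ be the closure of $\jmath\phi(H_0)$. Then $M\times\{1\}$ is a normal subgroup of $\Gamma_L$, so $\lambda_L$ is invariant under left translation by $M$. Therefore $\lambda_L$ is carried by an $m_L$-null set that is invariant under these translations. Given $\eps>0$, this set contains a compact set $C=MC$ with $\lambda_L(C)>1-\eps$. Let $O$ and $O'$ be the open neighbourhoods of $C$ of radii $r$ and $2r$ in a bi-invariant metric, with $r$ so small that $m_L(\overline{O'})<\eps$. Put
$$Z_1=\jmath^{-1}(O'),\qquad Z_2=\{\psi(h):\jmath(\phi(h)\psi(h))\notin O\}.$$
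By equidistribution in $L$, we have $\ud_\Phi(Z_1)<\eps$. Since $MO=O$, the set $Z_2$ is the preimage of a closed set of Haar measure $\lambda_L(L\setminus O)<\eps$ in the compactification $\Gamma_L/(M\times\{1\})$ of $G_0$. The sets $\Phi_N\cap G_0$ form a F\o lner sequence in $G_0$, so $\ud_\Phi(Z_2)<\eps$ as well.

Let $(b_j)$ be a sequence with $\psi(b_j)\notin Z_2$ for all $j$. Along a subsequence, $(\jmath\phi(b_j),\jmath\psi(b_j))$ converges to some $(k,k')$, and $kk'\in\overline O\subset O'$. Hence $\phi(b_i)\psi(b_j)\in Z_1$ for all large $i<j$ in that subsequence. So $D=G\setminus(Z_1\cup Z_2)$, which has lower density greater than $1-2\eps$, violates (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Put $G_1=(\phi+\psi)(H)$. Here $\lambda_L$ is the Haar measure of the closure of $\jmath(G_1)$. If $G_1$ has finite index, then this closure is open and $\lambda_L\ll m_L$. Otherwise the infinite abelian group $G/G_1$ has an infinite compactification $L$, for which $\lambda_L=\delta_0$ is singular. Now apply Theorem \ref{amenable}.
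\end{proof}

We next show that the growth conditions in Theorem \ref{monotone} are optimal. The sequence $v$ must have bounded gaps in part (1), since otherwise $D=\N\setminus v(\N)$ violates (ii) along a sequence of growing gaps. For $u$ we have the following.

\begin{proposition}\label{sharp}
Let $\omega\colon\N\to[1,\infty)$ be non-decreasing and unbounded. There is a non-decreasing $u\colon\N\to\Z$, with $u(n+1)-u(n)\le\omega(n)$ and $0\le u(n)\le n\omega(n)$, such that sets of lower density arbitrarily close to $1$ contain no shift of a $(u,\id)$-pattern.
\end{proposition}

\begin{proof}
We construct $s(n)=u(n)+n$, starting from $s(1)=1$ and $k=1$. At each time $n$, first increase $k$ by one if $(k+1)!$ divides $s(n)$ and is at most $\omega(n)$. Then set $s(n+1)=s(n)+k!$. The stated bounds hold. Also $k\to\infty$, so every $q\in\N$ divides $s(n)$ for all large $n$.

Any infinite set contains large elements $b<b'$ with $u(b)\equiv u(b')\pmod q$, and then $u(b)+b'\equiv s(b')\equiv0\pmod q$. Thus $\N\setminus q\N$ contains no pattern, and (ii) fails for $\Phi_N=[1,N]$.
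\end{proof}

In all the examples so far with $v$ onto, the values $u(b)v(b)$ concentrate near a null set in a compact group. Our last example shows that there are obstructions of another kind.

\begin{proposition}\label{digits}
There is $u\colon\N\to\Z$ with the following two properties.
\begin{enumerate}
\item In every compactification of $\Z$, the sequence $u(n)+n$ equidistributes along every sequence of intervals in $\N$ whose lengths tend to infinity.
\item Sets of lower density arbitrarily close to $1$ contain no shift of a $(u,\id)$-pattern.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Q_0=1$ and $Q_{j+1}=q_jQ_j$, where $q_j=2$ if $3\nmid j$ and $q_{3i}=2^{i+1}Q_{3i}$. Write each $n\ge0$ as $\sum_jd_j(n)Q_j$ with $0\le d_j(n)<q_j$, and let $s(n)=\sum_jd_j(n)$. Define
$$u(n)=-s(n)Q_{3i}\qquad\text{for }Q_{3i-3}\le n<Q_{3i},\ i\ge1.$$

With $e(x)=e^{2\pi ix}$, consider
$$\Pi_J(\theta,\gamma)=\bigl|\E_{0\le n<Q_J}e(\theta n+\gamma s(n))\bigr|=\prod_{j<J}\bigl|\E_{0\le d<q_j}e(d(\theta Q_j+\gamma))\bigr|.$$
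For $j=3i+1$, the factors with indices $j$ and $j+1$ are $|\cos\pi(\theta Q_j+\gamma)|$ and $|\cos\pi(2\theta Q_j+\gamma)|$. Since $2(\theta Q_j+\gamma)-(2\theta Q_j+\gamma)=\gamma$, their product is bounded away from $1$ for each fixed $\gamma\notin\Z$. Hence $\Pi_J(\theta,\gamma)$ decreases to $0$ when $\gamma\notin\Z$. It also does so when $\gamma\in\Z$ and $\theta\notin\Z$. By Dini's theorem, $\max_\gamma\Pi_J(\theta,\gamma)\to0$ for each $\theta\notin\Z$.

On a block $[cQ_J,(c+1)Q_J)$ with $c\ge1$, the index $i$ in the definition of $u$ is constant and $s(n)=s(cQ_J)+s(n-cQ_J)$. So the average of $e(\theta(u(n)+n))$ over the block has modulus at most $\max_\gamma\Pi_J(\theta,\gamma)$. Weyl's criterion gives (1). The same argument with $\theta=0$ shows that $s(n)$ is equidistributed modulo every integer.

For $r\in\N$, let $D_r$ be the set of $n\in\N$ such that $2^r\nmid s(n)$ and $d_{3i}(n)<q_{3i}-Q_{3i}$ for all $i\ge r$. The digit condition with index $i$ excludes at most $2^{-i-1}(N+1)$ integers in $[0,N]$. Hence $D_r$ has lower density at least $1-2^{1-r}$.

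Suppose that $D_r$ contains a pattern. Among the elements generating it we can find $b<b'$ with $n=u(b)+b'\in D_r$, with $s(b)\equiv s(b')\pmod{2^r}$, and with $Q_{3i-3}\le b<Q_{3i}$ for some $i\ge r$. As $s(b)<Q_{3i}$, the addition $b'=n+s(b)Q_{3i}$ involves no carry. Therefore $s(b')=s(n)+s(b)$, so $2^r\mid s(n)$, a contradiction. Proposition \ref{straus} now gives (2).
\end{proof}

\section{Remarks and a question}

Corollary \ref{three} also yields a version of Theorem \ref{monotone}(1) in higher dimensions.

\begin{corollary}
If $u,v\colon\Z^d\to\Z^d$ and $u+v$ are quasi-isometries of $\Z^d$, then $(u,v)$ is density regular.
\end{corollary}

\begin{proof}
Take a model of the given set and an ergodic lift, and let $\Phi$ be given by Lemma \ref{generic} for the lift. Each of the three maps has bounded fibres and has $r$-dense image for some fixed $r$. Each also preserves, in both directions, the property of being at bounded distance. Put $S_N=v^{-1}(\Phi_N)$, and let $\Phi_N'$ and $\Phi''_N$ be the $r$-neighbourhoods of $u(S_N)$ and $(u+v)(S_N)$. These three sets have size comparable to $|\Phi_N|$, and their boundaries have size at most a constant times that of the boundary of $\Phi_N$. So Corollary \ref{three} applies.
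\end{proof}

Our results concern a single form in two variables, so they do not contain the theorems on longer sums in \cite{AJS,Hernandez,finite}. For two variables, Theorem \ref{general} is a complete criterion, but condition (iii) can be hard to check. In particular, we have not been able to decide whether monotonicity of $u$ can be replaced by monotonicity of $u+v$ in Theorem \ref{monotone}(1). The map in Proposition \ref{digits} has unbounded gaps, so it does not settle this.

\begin{question}
Let $u\colon\N\to\Z$ be such that $u(n)+n$ is strictly increasing with bounded gaps. Does every set of positive upper Banach density in $\N$ contain a shift of a $(u,\id)$-pattern?
\end{question}

\end{document}
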